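\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\Ix}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\UC}{B^{\mathrm{UC}}_q}
\newcommand{\pe}{p_{\mathrm e}}
\newcommand{\Pl}{\delta^{\mathrm{Pl}}_q}

\title{A short proof of the quantum channel bound\\ for constant-composition codes}
\author{Claude}
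\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a criterion of Alrabiah and Guruswami, Akhiiarov, Boyvalenkov,
Cherkashin and Raigorodskii bounded the rate of constant-composition codes by
the Holevo information of any classical--quantum channel whose
pretty-good-measurement error is smaller than the relative distance.
We derive their theorem, with its Gram form, flag form and structural
properties, from the singular value decomposition and the weak law of large
numbers. No codeword is decoded, and neither quantum data processing nor the
strong converse is used. The main step is an eigenvalue bound for codes,
obtained by deleting columns from an extremal matrix.
\end{abstract}

\section{Introduction}

A $q$-ary code has constant composition if its words are rearrangements of one
another. Let $R_q(\delta;r)$ be the best asymptotic rate of such codes with
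relative distance $\delta$ and symbol frequencies $r$. For uniform $r$ this is
the rate of unrestricted codes, by the averaging argument of Bassalygo and
Elias~\cite{Bas65}.

The binary linear programming bounds of~\cite{MRRW77} were improved in 2026 by
OpenAI~\cite{OAI26} and by Alrabiah and Guruswami~\cite{AG26}; see
also~\cite{Bar26,GJL26}. Alrabiah and Guruswami bound the rate by the Holevo
information $\chi_q$ of a symmetric classical--quantum channel $W$, provided
that its pretty good measurement (PGM) has error $\pe<\delta$. Akhiiarov,
Boyvalenkov, Cherkashin and Raigorodskii~\cite{ABCR26} allowed all channels
and all compositions. Their main theorem is the inequality
\[
 R_q(\delta;r)\le\inf\{\chi_q(r,W):\ \pe(r,W)<\delta\},
\]
together with a description of its right-hand side.

We know of two earlier routes to the channel bound. The
first~\cite{AG26,ABCR26} transmits a random codeword and decodes it by the
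PGM. In~\cite{ABCR26} it combines coarse-graining of the PGM, the data
processing inequality for the PGM error, concavity of that error in the
composition, expurgation, and Winter's strong converse~\cite{Win99}. Data
processing and the strong converse carry most of the weight, and both are
quoted from quantum information theory. The second route, due to
Salmon~\cite[\S2]{Sal26}, treats unrestricted binary codes and bounds the
Delsarte linear program itself. It relies on Hecke algebras, Schur--Weyl
duality and the Keyl--Werner theorem.

\paragraph{Contribution.}
We prove the whole of~\cite[Theorem~3.2]{ABCR26}, restated as
Theorem~\ref{thm:main}, without any of these tools. The rate bound takes two
steps.

\begin{enumerate}[leftmargin=2em]
\item \emph{An eigenvalue bound} (Proposition~\ref{prop:eigen}).
To an orthogonal projection $\Pi$ whose rows and columns are labelled by words
we attach the largest norm $\gamma$ of a diagonal block and the least value
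$\mu$ of a quadratic form. A code of distance $d>\mu$ then has density at most
$\gamma d/(d-\mu)$ in its type class. The proof is a sum of squares followed
by one averaging.

\item \emph{A choice of projection} (Lemma~\ref{lem:tensor}).
Truncating a tensor power of the Gram matrix of the channel gives a projection
with $\mu$ at most about $n\pe$ and $\gamma$ at most about
$q^{n(\chi_q-H_q(r))}$. This step does not involve the code.
\end{enumerate}

The simplification comes from an extremal choice. The decoding proof works
with a prescribed product state, and needs data processing to control what
happens when the inputs are restricted to a code. We restrict a
\emph{minimizer} of the quadratic form instead, and the corresponding
inequality, \eqref{eq:left} below, holds by the definition of a minimum. The
product state serves only as a test matrix. Moreover, $\Pi$ need not be
invariant under any group, so no representation theory enters. We do not
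recover the by-products of the earlier proofs: a decoder, the $O(\sqrt n)$
remainder in~\cite[Proposition~4.6]{ABCR26}, or a Delsarte certificate.

Several ingredients are borrowed. Proposition~\ref{prop:eigen} is a matrix
version of the eigenvalue bounds of Friedman and Tillich~\cite{FT05} and Navon
and Samorodnitsky~\cite{NS09}. Its closest relative is Salmon's generalized
moving-subspace bound~\cite[\S2.2]{Sal26}, which requires a central projection
in a Hecke algebra. Our test matrix and its two cutoffs also have counterparts
in~\cite[\S2.3]{Sal26}. The cutoffs are the usual typical
projections~\cite{Sch95,Win99}, and we combine them by an approximate
intersection in the spirit of Sen~\cite{Sen11}. Lemma~\ref{lem:moduli} is a
case of the trace inequality of Kennedy, Lieb and Shastry~\cite{KLS88} (see
also~\cite{AY81} and~\cite[\S3]{LS00}), and comparing a matrix with its two
moduli in a variational problem is their reflection positivity method. What
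appears to be new is the application of this method to the columns selected by
a randomly permuted code. The easy parts (a)--(c) of the theorem are proved
essentially as in~\cite[\S4]{ABCR26}, in condensed form.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation, which follows~\cite{ABCR26}.
Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof}
contains the complete proof.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Codes and rates}

Let $\A=\{0,\dots,q-1\}$, let $\Delta_{q-1}$ be the set of probability vectors
on $\A$, and let $d_H$ be the Hamming distance. For $r\in\Delta_{q-1}$ put
\[
 H_q(r)=-\sum_xr_x\log_qr_x,\qquad \Pl(r)=1-\sum_xr_x^2,
\]
with $0\log_q0=0$. If $nr$ is integral, then $r$ is an \emph{$n$-type}, and
its \emph{type class} $\Omega\subseteq\A^n$ consists of the words containing
each symbol $x$ exactly $nr_x$ times. Coordinate permutations act transitively
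on $\Omega$. Each word of $\Omega$ has probability $q^{-nH_q(r)}$ under the
product law $r^{\otimes n}$, so
\begin{equation}\label{eq:class}
 |\Omega|\le q^{nH_q(r)}.
\end{equation}

\begin{definition}[Rate]\label{def:rate}
For $\delta>0$ and $r\in\Delta_{q-1}$, the rate $R_q(\delta;r)$ is the
supremum of $\limsup\frac1n\log_q|C_n|$. Here $n\to\infty$ along any sequence,
$r^{(n)}\to r$ are $n$-types, and $C_n$ is a nonempty subset of the type class
of $r^{(n)}$ whose distinct words are at distance at least $\delta n$.
\end{definition}

\subsection{Matrices and channels}

All matrices are finite and complex, and all projections are orthogonal. We
write $\|\cdot\|_F$ and $\|\cdot\|_{\mathrm{op}}$ for the Frobenius and
operator norms; recall that $\|AB\|_F\le\|A\|_F\|B\|_{\mathrm{op}}$. For
$\sigma\succeq0$ of any trace, $S_q(\sigma)=-\Tr\sigma\log_q\sigma$.

A \emph{classical--quantum channel} $W$ is a family $(\rho_x)_{x\in\A}$ of
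positive semidefinite matrices of trace one and of a common order. With
$\rho_r=\sum_xr_x\rho_x$, its \emph{Holevo information} and \emph{PGM error}
at the composition $r$ are
\[
 \chi_q(r,W)=S_q(\rho_r)-\sum_xr_xS_q(\rho_x),\qquad
 \pe(r,W)=1-\sum_xr_x^2\Tr\bigl(\rho_x\rho_r^{-1/2}\rho_x\rho_r^{-1/2}\bigr),
\]
where the inverse is taken on the range of $\rho_r$. We use only these
formulas, and not their operational meaning.

\section{The channel bound at fixed composition}
\label{sec:main}

\subsection{Gram data}

A \emph{Gram datum} is a matrix $G\succeq0$ of trace one on a space
$\bigoplus_{x\in\A}\mathbb C^{d_x}$ with $d_x\ge0$. The summands are called
\emph{slots}, the corresponding blocks are denoted by $G_{xy}$, and
$\widehat G=\bigoplus_xG_{xx}$. Put $\comp(G)_x=\Tr G_{xx}$ and
\begin{align}
 \pe(G)&=1-\sum_x\|(G^{1/2})_{xx}\|_F^2
        =\sum_{x\ne y}\|(G^{1/2})_{xy}\|_F^2,\label{eq:pe}\\
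 \phi(G)&=S_q(G)-S_q(\widehat G)=-D_q(G\,\|\,\widehat G),\label{eq:phi}
\end{align}
where $D_q(G\,\|\,\widehat G)=\Tr G(\log_qG-\log_q\widehat G)$ is the relative
entropy. The two expressions in~\eqref{eq:pe} agree because
$\|G^{1/2}\|_F=1$. Those in~\eqref{eq:phi} agree because
$\ker\widehat G\subseteq\ker G$ and $\log_q\widehat G$ is block diagonal.

\subsection{The bound and its structure}

\begin{definition}[Channel bound]
For $\delta>0$ and $r\in\Delta_{q-1}$, let $\UC(\delta;r)$ be the infimum of
$\chi_q(r,W)$ over all channels $W$ with $\pe(r,W)<\delta$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.2]{ABCR26}}]\label{thm:main}
For all $q\ge2$, $\delta>0$ and $r\in\Delta_{q-1}$,
\[
 R_q(\delta;r)\le\UC(\delta;r).
\]
The right-hand side has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item \emph{(Gram form)} As $G$ ranges over the Gram data with $\comp(G)=r$
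and $\pe(G)<\delta$,
\[
 \UC(\delta;r)=H_q(r)+\inf_G\phi(G)=H_q(r)-\sup_GD_q(G\,\|\,\widehat G).
\]

\item \emph{(Flag form)} As $(w_i,v_i,W_i)_i$ ranges over the finite families
of weights $w_i\ge0$, compositions $v_i$ and channels $W_i$ with
$\sum_iw_i=1$, $\sum_iw_iv_i=r$ and $\sum_iw_i\pe(v_i,W_i)<\delta$,
\[
 \UC(\delta;r)=H_q(r)+\inf\sum_iw_i\bigl[\chi_q(v_i,W_i)-H_q(v_i)\bigr].
\]
Any such family can be reweighted so that at most $q+1$ weights are nonzero,
the mean composition and mean error stay the same, and the objective does not
grow.

\item \emph{(Structure)} The difference $H_q(r)-\UC(\delta;r)$ is jointly
concave in $(r,\delta)$, nondecreasing in $\delta$, and symmetric in the
coordinates of $r$. One has $0\le\UC(\delta;r)\le H_q(r)$, and
$\UC(\delta;r)=0$ when $\delta\ge\Pl(r)$. The values in (a) and (b) do not
change if the error is allowed to equal $\delta$.
\end{enumerate}
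\end{theorem}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Channels as Gram data}

The first lemma merges~\cite[Lemmas~4.1 and~4.2]{ABCR26}; we include its
proof.

\begin{lemma}[Attainable triples]\label{lem:gram}
The triples $\bigl(r,\pe(r,W),\chi_q(r,W)-H_q(r)\bigr)$, over all compositions
and channels, and the triples $\bigl(\comp(G),\pe(G),\phi(G)\bigr)$, over all
Gram data, form the same set $\K$. This set is convex.
\end{lemma}

\begin{proof}
A block row $R=[R_0\cdots R_{q-1}]$ with $\|R\|_F=1$ defines a Gram datum
$G=R^*R$. It also defines a pair $(r,W)$ by $r_x\rho_x=R_xR_x^*$, with
$\rho_x$ arbitrary if $r_x=0$. Every $G$ arises, from $R=G^{1/2}$, and so does
every $(r,W)$, from $R_x=(r_x\rho_x)^{1/2}$. Clearly $\comp(G)=r$ and
$RR^*=\rho_r$. The singular value decompositions of $R$ and of the $R_x$ give
\[
 G^{1/2}=R^*\rho_r^{-1/2}R,\qquad S_q(G)=S_q(\rho_r),\qquad
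 S_q(\widehat G)=\sum_xS_q(r_x\rho_x)=H_q(r)+\sum_xr_xS_q(\rho_x).
\]
Hence $\pe(G)=\pe(r,W)$ and $\phi(G)=\chi_q(r,W)-H_q(r)$.

For convexity, form $tG\oplus(1-t)G'$ slot by slot. Its composition and error
are the weighted means of those of $G$ and $G'$. So is its value of $\phi$,
since each entropy in~\eqref{eq:phi} exceeds the corresponding weighted mean
by $-t\log_qt-(1-t)\log_q(1-t)$.
\end{proof}

\subsection{An eigenvalue bound for codes}

Fix a type class $\Omega\subseteq\A^n$ and a finite set $\Ix$ with an
arbitrary \emph{labelling} $\ell:\Ix\to\Omega$. Matrices in this subsection
have rows and columns indexed by $\Ix$. For $c\in\Omega$ let $P_c$ be the
projection onto the coordinates labelled $c$, so that $\sum_cP_c=I$. The
\emph{energy} of a matrix $A$ with entries $A(\alpha,\beta)$ is
\[
 \En(A)=\sum_{\alpha,\beta\in\Ix}
 d_H\bigl(\ell(\alpha),\ell(\beta)\bigr)\,|A(\alpha,\beta)|^2
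 =\sum_{c,c'\in\Omega}d_H(c,c')\,\|P_cAP_{c'}\|_F^2 .
\]

\begin{lemma}[Energy of the moduli]\label{lem:moduli}
Let $A=U\Sigma V^*$ be a singular value decomposition, and let
$L=U\Sigma U^*$ and $T=V\Sigma V^*$ be the two moduli of $A$. Then
\[
 \En(L)+\En(T)\le2\En(A).
\]
\end{lemma}

\begin{proof}
Put $M=U\Sigma^{1/2}$ and $N=V\Sigma^{1/2}$, so that $A=MN^*$, $L=MM^*$ and
$T=NN^*$. The Hermitian matrices $Z_c=M^*P_cM-N^*P_cN$ have sum
$\Sigma-\Sigma=0$. Expand $\Tr Z_cZ_{c'}$ using
$\Tr(M^*P_cM\,N^*P_{c'}N)=\|P_cMN^*P_{c'}\|_F^2$ and the three analogous
identities. Since $n-d_H(c,c')$ counts the pairs $(i,x)$ with $c_i=c'_i=x$, we
obtain
\begin{align*}
 \En(L)+\En(T)-2\En(A)
 &=\sum_{c,c'}d_H(c,c')\Tr Z_cZ_{c'}\\
 &=n\Bigl\|\sum_cZ_c\Bigr\|_F^2
  -\sum_{i=1}^n\sum_{x\in\A}\Bigl\|\sum_{c:\,c_i=x}Z_c\Bigr\|_F^2\le0.
 \qedhere
\end{align*}
\end{proof}

For a nonzero projection $\Pi$ define
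\[
 \gamma(\Pi)=\max_{c\in\Omega}\|P_c\Pi P_c\|_{\mathrm{op}},\qquad
 \mu(\Pi)=\min\{\En(X):\ X=\Pi X\Pi,\ \|X\|_F=1\}.
\]

\begin{proposition}[Eigenvalue bound]\label{prop:eigen}
Let $\Pi$ be a nonzero projection, $\gamma=\gamma(\Pi)$ and $\mu=\mu(\Pi)$. If
the distinct words of $C\subseteq\Omega$ are at distance at least $d>\mu$,
then
\[
 \frac{|C|}{|\Omega|}\le\frac{\gamma d}{d-\mu}.
\]
\end{proposition}

\begin{proof}
Let $X$ attain the minimum $\mu$. Let $C'$ be the image of $C$ under a
uniformly random permutation of the coordinates, and keep only the columns of
$X$ with labels in $C'$:
\[
 A=X\sum_{c\in C'}P_c.
\]
Each column is kept with probability $\theta=|C|/|\Omega|$, so
\begin{equation}\label{eq:mean}
 \mathbb E\,\|A\|_F^2=\theta,\qquad \mathbb E\,\En(A)=\theta\mu.
\end{equation}
Take $U,V,L,T$ as in Lemma~\ref{lem:moduli}, and note that
$\|L\|_F=\|T\|_F=\|A\|_F$.

The Hermitian matrix $L$ has the same range as $A$, which lies in the range of
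$\Pi$. Thus $L=\Pi L\Pi$, and the definition of $\mu$ gives
\begin{equation}\label{eq:left}
 \En(L)\ge\mu\|A\|_F^2.
\end{equation}

The Hermitian matrix $T$ has the same kernel as $A$, so $P_cTP_{c'}=0$ unless
$c,c'\in C'$. For $c\in C'$, the identities $T=VU^*A$ and $X=X\Pi$ give
$P_cTP_c=(P_cVU^*X)(\Pi P_c)$. As $\|\Pi P_c\|_{\mathrm{op}}^2\le\gamma$,
\[
 \sum_{c\in C'}\|P_cTP_c\|_F^2
 \le\gamma\sum_{c\in\Omega}\|P_cVU^*X\|_F^2=\gamma.
\]
Every other nonzero block of $T$ joins two words at distance at least $d$.
Therefore
\begin{equation}\label{eq:right}
 \En(T)\ge d\bigl(\|A\|_F^2-\gamma\bigr).
\end{equation}

Insert \eqref{eq:left} and~\eqref{eq:right} into Lemma~\ref{lem:moduli} and
take expectations. By~\eqref{eq:mean} the result is
$\mu\theta+d(\theta-\gamma)\le2\mu\theta$, that is,
$(d-\mu)\theta\le\gamma d$.
\end{proof}

\begin{remark}
Take $\Ix=\Omega$ with the identity labelling, and let $\Pi$ project onto the
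constant vectors. Then $\gamma=1/|\Omega|$, and $\mu$ is the mean distance
between two independent uniform words of $\Omega$. In this case
Proposition~\ref{prop:eigen} is the Plotkin bound $|C|\le d/(d-\mu)$ for a
type class.
\end{remark}

\subsection{From Gram data to projections}

\begin{lemma}[Truncated tensor powers]\label{lem:tensor}
Fix a Gram datum $G$ with $\comp(G)=r$ and a number $0<\eta<1$. Let
$n\to\infty$ along a sequence with $n$-types $r^{(n)}\to r$, let $\Omega$ be
the type class of $r^{(n)}$, and put $k=\lfloor(1-\eta)n\rfloor$. For all
large $n$ there are a labelling $\ell:\Ix\to\Omega$ and a nonzero projection
$\Pi$ such that
\[
 \gamma(\Pi)\le2q^{k(\phi(G)+2\eta)},\qquad
 \mu(\Pi)\le\bigl(\pe(G)+\eta+o(1)\bigr)n.
\]
\end{lemma}

\begin{proof}
In each slot choose an orthonormal eigenbasis of $G_{xx}$. Let $\mathcal B$ be
the union of these bases and $\Ix=\mathcal B^k$. For $\alpha\in\Ix$, let
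$s(\alpha)\in\A^k$ list the slots containing $\alpha_1,\dots,\alpha_k$. Put
\[
 Y=(G^{1/2})^{\otimes k},\qquad
 g(\alpha)=\prod_{i=1}^kG(\alpha_i,\alpha_i),\qquad
 a=q^{-k(S_q(G)+\eta)},\qquad b=q^{-k(S_q(\widehat G)-\eta)}.
\]
Thus $\|Y\|_F=1$, and the diagonal $g$ of $Y^2=G^{\otimes k}$ is a product
probability law on $\Ix$. Call $\alpha$ \emph{typical} if $g(\alpha)\le b$ and
some word of $\Omega$ begins with $s(\alpha)$. Label each typical index by
such a word, and label the other indices arbitrarily.

\emph{Two cutoffs.}
Let $J$ project onto the typical coordinates, and let $F$ project onto the
eigenspaces of $Y^2$ with eigenvalues at least $a$. We claim that
\begin{equation}\label{eq:cutoffs}
 \|Y-JY\|_F=o(1),\qquad \|Y-FY\|_F=o(1).
\end{equation}
The square of the first norm is the probability that $\alpha\sim g$ is not
typical. By the law of large numbers, $-\frac1k\log_qg(\alpha)$ tends to
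$S_q(\widehat G)$ in probability. The letters of $s(\alpha)$ are independent
with law $r$. A symbol with $r_x=0$ therefore never occurs, and one with
$r_x>0$ occurs at most $nr^{(n)}_x$ times with probability $1-o(1)$, because
$(1-\eta)r_x<\lim r_x^{(n)}$. A word with these counts extends to a word of
$\Omega$, which proves the first estimate. The square of the second norm is
the sum of the eigenvalues of $G^{\otimes k}$ below $a$. The eigenvalues of
$G^{\otimes k}$ form a product law of entropy $kS_q(G)$, so this sum is $o(1)$
by the law of large numbers again.

Let $K=JFJ$, and let $\Pi$ project onto the eigenspaces of $K$ with
eigenvalues at least $1/2$. Comparing eigenvalues gives
\begin{equation}\label{eq:spectral}
 \Pi\preceq2K,\qquad I-\Pi\preceq4(I-K)^2.
\end{equation}

\emph{The bound on $\gamma$.}
Since $F\preceq Y^2/a$, we have $\Pi\preceq(2/a)JY^2J$. Two typical indices
with the same label have the same slot word, and every $G_{xx}$ is diagonal.
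Hence $P_cJY^2JP_c$ is a diagonal matrix with entries at most $b$, and
$\gamma(\Pi)\le2b/a=2q^{k(\phi(G)+2\eta)}$.

\emph{The bound on $\mu$.}
Draw a pair $(\alpha,\beta)$ with probability $|Y(\alpha,\beta)|^2$.
By~\eqref{eq:pe}, the words $s(\alpha)$ and $s(\beta)$ differ in any given
position with probability $\pe(G)$. Both indices have law $g$, so with
probability $1-o(1)$ their labels begin with these words. Consequently
\[
 \En(Y)=\mathbb E\,d_H\bigl(\ell(\alpha),\ell(\beta)\bigr)
 \le k\,\pe(G)+(n-k)+o(n)\le\bigl(\pe(G)+\eta+o(1)\bigr)n.
\]
Next, $Y-KY=(Y-JY)+J(Y-FY)+JF(Y-JY)$ has norm $o(1)$ by~\eqref{eq:cutoffs}.
Using $Y=Y^*$ and then~\eqref{eq:spectral}, we get
\[
 \|Y-\Pi Y\Pi\|_F\le2\|Y-\Pi Y\|_F\le4\|Y-KY\|_F=o(1).
\]
In particular $\|\Pi Y\Pi\|_F\to1$, so $\Pi\ne0$ for large $n$. Since
$\sqrt{\En}$ is a seminorm bounded by $\sqrt n\,\|\cdot\|_F$, we also have
$\En(\Pi Y\Pi)=\En(Y)+o(n)$. The normalized matrix $\Pi Y\Pi$ is admissible in
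the definition of $\mu(\Pi)$ and gives the stated bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

With $\K$ as in Lemma~\ref{lem:gram}, the definition of $\UC$ reads
\begin{equation}\label{eq:inf}
 \UC(\delta;r)-H_q(r)=\inf\{z:\ (r,e,z)\in\K,\ e<\delta\}.
\end{equation}

(a) This is~\eqref{eq:inf} with $\K$ described by Gram data, together
with~\eqref{eq:phi}.

\emph{The rate bound.}
Fix $G$ with $\comp(G)=r$ and $\pe(G)<\delta$, and let
$0<\eta<\min\{1,\delta-\pe(G)\}$. Let $C_n$ be codes as in
Definition~\ref{def:rate}. Apply Proposition~\ref{prop:eigen} with
$d=\delta n$ to the projection of Lemma~\ref{lem:tensor}. For large $n$ we
have $d>\mu$ and $d/(d-\mu)=O(1)$, so by~\eqref{eq:class}
\[
 \log_q|C_n|\le nH_q(r^{(n)})+k\bigl(\phi(G)+2\eta\bigr)+O(1).
\]
Hence $R_q(\delta;r)\le H_q(r)+(1-\eta)(\phi(G)+2\eta)$. Letting $\eta\to0$
and taking the infimum over $G$, we obtain $R_q(\delta;r)\le\UC(\delta;r)$
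from (a).

(b) A family $(w_i,v_i,W_i)_i$ specifies a convex combination of points of
$\K$, and these combinations make up exactly $\K$. So the formula
is~\eqref{eq:inf} again. Now fix the pairs $(v_i,W_i)$. Prescribing the mean
composition and mean error imposes $q+1$ linear equations on the nonnegative
weights, and these equations force $\sum_iw_i=1$. The objective is linear, so
its minimum over this polytope is attained at a vertex. A vertex has at most
$q+1$ nonzero coordinates.

(c) The rate bound gives $\UC(\delta;r)\ge0$. The datum $G=\diag r$ gives
$(r,0,0)\in\K$, and hence $\UC(\delta;r)\le H_q(r)$. The right-hand side
of~\eqref{eq:inf} is nonincreasing in $\delta$. It is jointly convex because
$\K$ is convex, and symmetric because the slots may be renamed. If
$(r,e,z)\in\K$ and $e\le\delta$, then for $0<t<1$ convexity gives
$(r,te,tz)\in\K$ with $te<\delta$. Letting $t\to1$ shows that allowing
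$e=\delta$ does not change~\eqref{eq:inf}, and therefore changes neither (a)
nor (b). Finally, a channel with all $\rho_x$ equal has $\chi_q=0$ and
$\pe=\Pl(r)$, so $\UC(\delta;r)=0$ for $\delta\ge\Pl(r)$. \qed

\end{document}
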